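\documentclass[reprint,amsmath,amssymb,aps]{revtex4-2}
\usepackage{bm}

\begin{document}

\title{Condition for the imperfect bifurcation in the rotation of a chiral camphor rotor}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We theoretically investigated when the chirality of a camphor rotor makes the bifurcation in its rotation imperfect.
For a reaction-diffusion model with a supply rate $s(u)$ and a surface tension $\gamma(u)$, we prove that an imperfect bifurcation occurs for some shape if and only if $\gamma'/s$ is not constant.
The two rotational directions are equivalent for all shapes if and only if $s$ is constant and $\gamma$ is linear.
For a slightly deformed propeller, we determine the preferable direction and the number and stability of the stationary states, and find that the unpreferable rotation can be the faster one.
For a large rotor of any smooth shape, the torque at rest is given by an integral of the squared curvature.
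This establishes the imperfect bifurcation for propellers with finite amplitudes, apart from isolated phases and sizes.
\end{abstract}

\maketitle

\section{Introduction}

A self-propelled object acquires its direction of motion either from an instability or from an asymmetry built into it~\cite{Bechinger}.
When both are present, the pitchfork bifurcation of the symmetric object is expected to split into two disconnected branches, i.e., to become imperfect~\cite{Strogatz}.
Symmetry arguments allow such a splitting, but they do not tell whether it really takes place or which direction is favored.

A camphor particle on water is suitable for studying this question~\cite{Nakata}, since its motion is described by a simple reaction-diffusion model~\cite{Nagayama}.
The onset of rotation has been analyzed for mirror-symmetric objects, such as an ellipse~\cite{Iida}, a pair of disks~\cite{Koyano2017}, and a circle modified by a single Fourier mode~\cite{Kitahata}.

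Koyano and Kitahata studied a chiral propeller-shaped rotor~\cite{KK}.
They observed different speeds in the clockwise (CW) and counterclockwise (CCW) directions, and numerically obtained an imperfect bifurcation in a model with a saturating supply of camphor.
By an expansion in the angular velocity, they also showed that the imperfection is absent for a constant supply and a linear surface tension.
They mentioned that a nonlinear surface tension restores it, and left the general condition open.
To our knowledge, later studies on camphor rotors and Marangoni surfers, e.g., Refs.~\cite{Source2025,Weady}, have not settled this problem.

Motion caused by shape has also been studied in other systems.
The velocity of a nearly spherical phoretic particle was calculated by perturbation methods~\cite{Shklyaev,Michelin}, and the reaction kinetics was found to affect the direction of phoretic motion~\cite{Michelin}.
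For a large body in an active bath, the net force first appears at the second order in the curvature~\cite{Yan}.
We borrow these two types of expansion.
We combine them with the pairing of a flow and its reverse, an idea known in heat transfer~\cite{Brenner,Masoud}.

In the present paper, we derive the necessary and sufficient condition for the imperfect bifurcation for general supply and surface tension laws.
We then obtain the bifurcation structure for a slightly deformed propeller of any size, and the torque at rest for a large rotor of any shape.
All the results are analytical.
They are described in Sec.~\ref{results}, and the details of the proofs are given in the Appendices.

\section{Model}

We use the model of Ref.~\cite{KK} on the infinite plane with a sharp rotor edge, as in the theoretical part of that paper, and allow general supply and surface tension laws.
The units of length and time are $\sqrt{D/a}$ and $1/a$, where $D$ is the diffusion coefficient and $a$ is the evaporation rate.
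In the frame rotating with the rotor, the concentration $u$ and the angular velocity $\omega$ obey
\begin{align}
\partial_t u &= \omega\,\partial_\theta u + \nabla^2 u - u + \chi s(u), \label{equ}\\
I \frac{d\omega}{dt} &= -\eta_r \omega + N, \label{eqw}\\
N &= \int_\Omega \partial_\theta \gamma(u)\, dA = -\oint_{\partial\Omega} \gamma(u)\, r\, dr. \label{eqN}
\end{align}
Here, $(r,\theta)$ are polar coordinates around the axis, $I$ is the moment of inertia, $\eta_r>0$ is the friction coefficient, and $N$ is the torque.
The rotor occupies a bounded simply connected region $\Omega$ with a smooth periphery, which is traversed counterclockwise, and $\chi$ is its indicator function.

The supply rate $s$ and the surface tension $\gamma$ are smooth, with $s(0)>0$ and $s'\le 0$.
Let $u_*>0$ be the unique root of $s(u_*)=u_*$.
We assume $\gamma'<0$ on $[0,u_*]$ and define
\begin{align}
\mu(u) = -\frac{\gamma'(u)}{s(u)} > 0, \qquad 0\le u\le u_*. \label{mu}
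\end{align}
The laws used for the numerical calculation in Ref.~\cite{KK} are
\begin{align}
s(u)=\beta(U_0-u), \qquad \gamma(u)=\gamma_0-\Gamma u, \label{sat}
\end{align}
with positive $\beta$, $U_0$, and $\Gamma$.
We call this the saturating model.
It satisfies $\mu'=\Gamma\beta/s^2>0$.

The propeller of Ref.~\cite{KK} is the case $n=3$ of the shape $r=f(\theta)$ with
\begin{align}
f=R\left[1+a_n\cos n\theta+a_{2n}\cos(2n\theta-2\pi p)\right], \label{shape}
\end{align}
where $|a_n|+|a_{2n}|<1$ and $0\le p<1$.

For each fixed $\omega$, Eq.~\eqref{equ} has a unique bounded stationary solution, and it satisfies $0\le u\le u_*$ (Appendix~\ref{A}).
Its torque $N(\omega)$ is a smooth function, whose even and odd parts we denote by $N_e$ and $N_o$.
The stationary states of the rotor are the roots of
\begin{align}
\eta_r\omega=N(\omega). \label{bal}
\end{align}

\section{Theoretical results\label{results}}

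\subsection{Condition for the imperfect bifurcation\label{cond}}

If $N(0)=0$, the rest state exists for every $\eta_r$.
If $N(0)\ne0$, the roots of Eq.~\eqref{bal} lie on two disjoint curves $\eta_r=N(\omega)/\omega$, one for each sign of $\omega$.
We call the sign of $N(0)$ the preferable direction.
As shown in Appendix~\ref{A}, the following then holds for any shape.
A rotation in the preferable direction exists for every $\eta_r$, and it is the only stationary state for large $\eta_r$.
There is also $\eta_f>0$ such that the opposite direction has no stationary state for $\eta_r>\eta_f$ and at least two for $\eta_r<\eta_f$.
This is the structure found numerically in Ref.~\cite{KK}.
We therefore say that the imperfect bifurcation occurs when $N(0)\neq0$.

The main result consists of three statements, in which the laws are considered on $[0,u_*]$.

(I) \emph{The imperfect bifurcation occurs for some shape if and only if $\mu$ is not constant.}

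(II) \emph{The relation $N(-\omega)=-N(\omega)$ holds for all shapes and all $\omega$ if and only if $s$ is constant and $\gamma$ is linear.}

(III) \emph{If $s$ and $\gamma$ are real analytic and $\mu$ is not constant, the propeller shows the imperfect bifurcation for almost every $(R,a_3,a_6,p)$.
In the saturating model, this holds for every $\beta$ and $R$ and almost every $(a_3,a_6,p)$.}

The ``if'' part of (II) is the theoretical result of Ref.~\cite{KK}.

The role of $\mu$ is seen as follows.
Let $u_\pm$ be the stationary fields for $\pm\omega$.
We multiply the equation for $u_+$ by $\partial_\theta u_-$, multiply that for $u_-$ by $\partial_\theta u_+$, and integrate the sum over the plane.
The advection terms cancel.
The terms with $1-\nabla^2$ also cancel, since $(1-\nabla^2)\partial_\theta$ is antisymmetric.
Thus we obtain the exact relation
\begin{align}
\int_\Omega\left[s(u_+)\partial_\theta u_- + s(u_-)\partial_\theta u_+\right]dA=0. \label{recip}
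\end{align}
For constant $s$ and linear $\gamma$, this is $N(\omega)+N(-\omega)=0$.
For $\omega=0$, it gives $\int_\Omega s(u)\partial_\theta u\,dA=0$, whereas
\begin{align}
N(0)=-\int_\Omega \mu(u)s(u)\partial_\theta u\,dA.
\end{align}
Hence $N(0)=0$ for constant $\mu$.
The converse statements and (III) are proved in Appendix~\ref{C}.

\subsection{Slightly deformed rotor\label{small}}

Next, we consider the propeller with small amplitudes, and set
\begin{align}
\epsilon=\sqrt{a_3^2+a_6^2}, \qquad q=a_3^2a_6\sin 2\pi p.
\end{align}
Let $\chi_0$ and $u_0(r)$ be the indicator function and the field for the disk of radius $R$.
The subscript $R$ denotes a value at $u_R=u_0(R)$.
We define $g_m(\omega)=\phi_m(R)$, where $\phi_m$ is the bounded solution of
\begin{gather}
(H_m-im\omega)\phi_m=\delta(r-R), \label{phi}\\
H_m=-\frac1r\frac{d}{dr}r\frac{d}{dr}+\frac{m^2}{r^2}+1-\chi_0s'(u_0).
\end{gather}
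We also write
\begin{align}
x_m=g_1(0)-\operatorname{Re}g_m(\omega),\qquad y_m=\operatorname{Im}g_m(\omega). \label{xy}
\end{align}
In Appendix~\ref{B}, we derive
\begin{align}
M(\omega)&\equiv\frac{N_o}{\omega}=\pi R^3|\gamma'_R|s_R\sum_{m=3,6}\frac{m a_m^2 y_m}{\omega}+O(\epsilon^3), \label{No}\\
N_e(\omega)&=q\left[K(\omega)+O(\epsilon)\right]. \label{Ne}
\end{align}
The remainders and their $\omega$-derivatives are uniform in $p$, in the ratio $a_3:a_6$, and on bounded intervals of $\omega$.
At rest, we have
\begin{align}
K(0)=-\frac{3\pi}{2}R^4s_R^3\mu'_R\,(g_1-g_3)(g_3-g_6)\Big|_{\omega=0}, \label{K0}
\end{align}
where $g_1(0)>g_3(0)>g_6(0)$ for all $R$ and all admissible laws.
Thus, for $\mu'_R\neq0$ and small $\epsilon$, \emph{the preferable direction is the sign of $-\mu'_Ra_6\sin2\pi p$.}
In the saturating model with $a_6>0$, it is CW for $0<p<1/2$ and CCW for $1/2<p<1$, regardless of $\beta$ and $R$.

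For the saturating model, the coefficient is explicit at all $\omega$:
\begin{align}
K&=-\frac{3\pi}{2}R^4\Gamma\beta s_R\left[x_3(x_6-x_3)-y_3(y_3+y_6)\right], \label{Ksat}\\
\frac{1}{g_m}&=k_i\frac{\mathcal I_m'(k_iR)}{\mathcal I_m(k_iR)}-k_o\frac{\mathcal K_m'(k_oR)}{\mathcal K_m(k_oR)}. \label{gsat}
\end{align}
Here, $k_i=\sqrt{1+\beta-im\omega}$ and $k_o=\sqrt{1-im\omega}$, and $\mathcal I_m$ and $\mathcal K_m$ are the modified Bessel functions.

The bifurcation structure follows from Eqs.~\eqref{No} and \eqref{Ne} (Appendix~\ref{D}).
We fix $I>0$, a radius $R$ with $\mu'_R\neq0$, and an arbitrarily small $c_0>0$.
For sufficiently small $\epsilon$ and $q\ne0$, the following holds in the whole range $\eta_r\ge c_0\epsilon^2$.
\emph{There is exactly one stationary state for $\eta_r>\eta_f$, and there are exactly three for $\eta_r<\eta_f$.
The state in the preferable direction is linearly stable.
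Of the other two, the faster is stable and the slower is unstable.}
These two merge at a saddle-node point,
\begin{align}
\eta_f=\eta_c-3\left[\frac{\alpha N(0)^2}{4}\right]^{1/3}[1+o(1)]. \label{cusp}
\end{align}
Here, $\eta_c$ and $\alpha$ are defined by $N_o=\eta_c\omega-\alpha\omega^3+\cdots$, and both are positive and of order $\epsilon^2$.
The shift $\eta_c-\eta_f$ is therefore proportional to $|\sin2\pi p|^{2/3}$.

For a fixed $\omega_0>0$ and $\eta_r=M(\omega_0)$, the states $\omega_\pm$ near $\pm\omega_0$ satisfy
\begin{align}
\omega_+-|\omega_-|=\frac{2q\,[K(\omega_0)+O(\epsilon)]}{\omega_0|M'(\omega_0)|}. \label{diff}
\end{align}
In the saturating model, $K$ changes its sign at least twice on $\omega>0$ if $R$ is sufficiently large.
Hence, for a large and slightly deformed propeller, \emph{the preferable rotation is first faster, then slower, and then again faster than the unpreferable one as the friction is lowered.}
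Only the first ordering was reported for the parameters of Ref.~\cite{KK}.

\subsection{Large rotor with a finite deformation\label{large}}

We now take any smooth shape and magnify it by a factor $R$.
Let $U(d)$ be the stationary profile across a straight edge, where $d$ is the signed distance from the edge, positive outside.
We set $u_\infty=U(0)$ and $c=\int U'^2\,dd/s(u_\infty)>0$.
In Appendix~\ref{E}, we show that
\begin{align}
N(0)&=\frac{c^2}{2}s(u_\infty)\mu'(u_\infty)\,J+O(R^{-1}), \label{Nlarge}\\
J&=\oint_{\partial\Omega}\kappa^2\,r\,dr, \label{J}
\end{align}
where $\kappa$ is the curvature of the periphery.
The factor $J$ is purely geometric.
It is independent of the size and changes its sign under reflection.
For the saturating model, the limit is
\begin{align}
\lim_{R\to\infty}N(0)=\frac{\Gamma u_*(k-1)}{8k(k+1)}J,\qquad k=\sqrt{1+\beta}. \label{Nlargesat}
\end{align}

For a propeller with any amplitudes satisfying $a_3a_6\neq0$, $J$ vanishes only for finitely many $p$ (Appendix~\ref{F}).
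In addition, $N(0)$ is analytic in $R$ for analytic laws (Appendix~\ref{A}).
Consequently, \emph{in the saturating model with any $\beta$ and any nonzero amplitudes, and for all but finitely many $p$, the imperfect bifurcation occurs for every large $R$ and for all other $R$ except isolated values.}
This covers the amplitudes $a_3=0.5$ and $a_6=0.1$ of the experiments in Ref.~\cite{KK}.

\section{Discussion}

Saturation and a nonlinear surface tension were listed as separate candidates in Ref.~\cite{KK}.
They enter through the single quantity
\begin{align}
\mu'=\frac{s'\gamma'-s\gamma''}{s^2}.
\end{align}
Saturation contributes positively and a convex $\gamma$ contributes negatively.
By Eqs.~\eqref{K0} and \eqref{Nlarge}, they turn the same rotor in opposite directions.
Within the model, the direction of a slightly deformed propeller under a large friction thus tells which effect dominates.

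The two effects cancel exactly for
\begin{align}
s=\beta(U_0-u),\qquad \gamma=\gamma_0-\Gamma\left(u-\frac{u^2}{2U_0}\right).
\end{align}
With these laws, a rotor of any shape can stay at rest.
However, Eq.~\eqref{Kgen} gives $K(\omega)>0$ for $\omega\ne0$, and the CW and CCW speeds differ by Eq.~\eqref{diff}.
Different speeds alone therefore do not show that the rest state has disappeared.
Nor do they identify the preferable direction, because of the reversal in Sec.~\ref{small}.

The third candidate in Ref.~\cite{KK} was a friction that depends on the rotational direction.
It can change the speeds.
As long as it vanishes at rest, the rest state still exists exactly when $N(0)=0$.

Some points remain open.
For finite amplitudes, we have not located the exceptional values of $p$ and $R$, and we have not determined the exact number or the stability of the stationary states.
The Marangoni flow is included only through the effective diffusion coefficient, as in Ref.~\cite{KK}.

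\section{Summary}

We proved that a camphor rotor can show an imperfect bifurcation exactly when the slope of the surface tension is not proportional to the supply rate.
We also proved that a constant supply with a linear surface tension is the only case in which chirality never distinguishes the two directions.
For a slightly deformed propeller, we obtained the preferable direction, the saddle-node point, the stability of the branches, and a reversal in the order of the speeds.
For a large rotor, we reduced the torque at rest to a curvature integral, which extends the occurrence of the imperfect bifurcation to finite deformations.

\appendix

\section{Properties of the stationary field\label{A}}

We write the stationary equation as $L_\omega u=\chi s(u)$ with $L_\omega=1-\nabla^2-\omega\partial_\theta$, and here allow any bounded measurable $\Omega$.
Two standard estimates hold for bounded $V\ge0$.
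First, let $v$ be a bounded solution of $(L_\omega+V)v=F$, and let $|F|\le F^*(r)$ with bounded $F^*$.
Since $\partial_\theta$ annihilates radial functions, the maximum principle gives
\begin{align}
|v|\le(1-\nabla^2)^{-1}F^*, \label{max}
\end{align}
where $4+r^2$ serves as a barrier at infinity.
In particular, $\sup|v|\le\sup|F|$.
Second, the antisymmetry of $\partial_\theta$ gives
\begin{align}
\operatorname{Re}\langle v,(L_\omega+V)v\rangle\ge\|v\|_{H^1}^2. \label{energy}
\end{align}

The constants $0$ and $u_*$ are a subsolution and a supersolution, so that a solution exists between them.
By Eq.~\eqref{max} and local elliptic estimates, it is of class $C^1$ and decays exponentially together with its gradient.
For two regions with indicator functions $\chi,\tilde\chi$ and fields $u,\tilde u$, we have
\begin{align}
(L_\omega+V)(u-\tilde u)=(\chi-\tilde\chi)s(\tilde u), \label{two}
\end{align}
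where $V=-\chi[s(u)-s(\tilde u)]/(u-\tilde u)\ge0$.
This proves uniqueness.
It also gives $\|u-\tilde u\|_{H^1}\le s(0)\|\chi-\tilde\chi\|_{L^2}$, and hence $N$ is continuous with respect to $\chi\in L^2$ for regions inside a fixed disk $B$.

Next, we show the smooth dependence on the parameters.
In the Fourier--Hankel representation with angular mode $m$ and wave number $\xi$, the operator $T_\omega=L_\omega^{-1}$ is multiplication by $(1+\xi^2-im\omega)^{-1}$.
It maps $H^j(\mathbb R^2)$ to $H^{j+2}(\mathbb R^2)$ uniformly in $\omega$.
By the resolvent identity, it is smooth in $\omega$ as a map from $L^2(B)$ to $H^2(B)$, with $\partial_\omega^jT_\omega=j!\,\partial_\theta^jT_\omega^{j+1}$.

A periphery $r=f$ close to $r=f_0$ is pulled back to $r=f_0$ by $r\mapsto r+\rho(r)(f-f_0)$.
Here, $\rho$ is a smooth cutoff equal to one on the range of $f_0$.
The equation becomes
\begin{align}
u=T_\omega\left[\chi_0s(u)+\mathcal Pu\right],
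\end{align}
where $\chi_0$ refers to $f_0$.
The second-order operator $\mathcal P$ has coefficients supported in $B$, which are analytic in the parameters and vanish at $f=f_0$.
The linearization at $f_0$ is $1-T_\omega\chi_0s'(u)$.
It is the identity plus a compact operator on $H^2(B)$, and it is injective by Eq.~\eqref{energy}.
By the implicit function theorem, $N$ is smooth in $\omega$ for any fixed shape, and jointly smooth in $\omega$ and the parameters of Eq.~\eqref{shape}.
For analytic $s$ and $\gamma$, it is analytic in the shape parameters at fixed $\omega$.

Finally, let $|\omega|\to\infty$.
Since $u$ is bounded in $H^2$, any sequence has a subsequence along which $u\to\bar u$ uniformly on $B$.
We set $F=\chi s(\bar u)$ and denote the angular average by $\langle\cdot\rangle$.
Dominated convergence in the multiplier gives $u\to(1-\nabla^2)^{-1}\langle F\rangle$ and $\omega\partial_\theta u\to\langle F\rangle-F$ in $L^2$.
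Thus $\bar u$ is the unique radial solution of $(1-\nabla^2)\bar u=\langle\chi\rangle s(\bar u)$, and
\begin{align}
\omega N(\omega)\to\int|\gamma'(\bar u)|\,s(\bar u)\langle\chi\rangle(1-\langle\chi\rangle)\,dA.
\end{align}

If $N(0)\neq0$, the rotor is not circularly symmetric, and this limit is positive.
As $|\omega|$ increases, $N(\omega)/\omega$ therefore runs from $+\infty$ to $+0$ on the preferable side, and from $-\infty$ to $+0$ on the other side.
On the latter side it attains a positive maximum $\eta_f$.
The existence claims in Sec.~\ref{cond} follow from the intermediate value theorem.
For $\eta_r>\sup|N|$, all the roots satisfy $|\omega|<1$, and the root is unique if also $\eta_r>\max_{|\omega|\le1}|N'|$.

\section{Expansion around a circle\label{B}}

We first rewrite $N_e$ so that its third-order term requires only the first-order field.
For a reference concentration $\hat u$, we define
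\begin{align}
\Phi(u)&=\int_{\hat u}^u[\mu(\hat u)-\mu(u')]s(u')\,du' \nonumber\\
&=-\tfrac12s(\hat u)\mu'(\hat u)(u-\hat u)^2+O(|u-\hat u|^3). \label{Phi}
\end{align}
We also set $w=u_+-u_-$ and $\sigma=\int_0^1s'(u_-+tw)\,dt$.
The integrand of Eq.~\eqref{recip} then equals
\begin{align*}
s(u_+)\partial_\theta u_++s(u_-)\partial_\theta u_--\tfrac12\partial_\theta(\sigma w^2)+\tfrac12w^2\partial_\theta\sigma.
\end{align*}
We add $\mu(\hat u)$ times Eq.~\eqref{recip} to $N(\omega)+N(-\omega)$ and use $\Phi'=\gamma'+\mu(\hat u)s$.
The result is the exact expression
\begin{align}
2N_e=&-\oint\left[\Phi(u_+)+\Phi(u_-)-\frac{\mu(\hat u)}{2}\sigma w^2\right]r\,dr \nonumber\\
&+\frac{\mu(\hat u)}{2}\int_\Omega w^2\partial_\theta\sigma\,dA. \label{exact}
\end{align}

For later use, we take any $n\ge2$ in Eq.~\eqref{shape}, with $\epsilon$ and $q$ defined from $a_n$ and $a_{2n}$.
We also allow the unperturbed region $\Omega_0$ to contain a fixed ring $R_1<r<R_2$ with $R_1>R$, in addition to the disk.
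In Eq.~\eqref{xy}, $g_1(0)$ is then replaced by $-u_0'(R)/s_R$.
The two agree when there is no ring, since differentiating the equation for $u_0$ gives $H_1u_0'=-s_R\delta(r-R)$.

The torque is smooth in $a_n$, $a_{2n}\cos2\pi p$, and $a_{2n}\sin2\pi p$.
Rotation by $\pi/n$ shows that it is even in $a_n$.
Reflection shows that $N_e$ is odd in $a_{2n}\sin2\pi p$.
Moreover, $N_e=0$ for $a_n=0$, where the shape is mirror symmetric.
Hence $N_e/q$ is smooth, which proves the form of Eq.~\eqref{Ne}.
It remains to calculate $K$.

Let $h=f-R$.
We use Eq.~\eqref{two} with $\tilde u=u_0$.
Its right-hand side is bounded and supported in an annulus of width $O(\epsilon)$, so that Eq.~\eqref{max} gives
\begin{align}
|u-u_0|\le C\epsilon\, e^{-r} \label{unif}
\end{align}
uniformly in $\omega$.
The right-hand side also equals $s_Rh\,\delta(r-R)+o(\epsilon)$ in $H^{-1}$.
By Eq.~\eqref{energy}, $u_\pm=u_0+v_\pm+o(\epsilon)$ in $H^1$, where
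\begin{align}
[L_{\pm\omega}-\chi_0s'(u_0)]v_\pm=s_Rh\,\delta(r-R).
\end{align}
This equation is solved mode by mode with Eq.~\eqref{phi}.
To the first order, the concentration on the periphery is $u_R+u_0'(R)h+v_\pm=u_R-Rs_R(X\pm Y)$, where
\begin{align}
X&=a_nx_n\cos n\theta+a_{2n}x_{2n}\cos(2n\theta-2\pi p),\\
Y&=a_ny_n\sin n\theta+a_{2n}y_{2n}\sin(2n\theta-2\pi p).
\end{align}
Substituting this into Eq.~\eqref{eqN} with $r\,dr\simeq Rh'd\theta$, we obtain Eq.~\eqref{No}.
For a constant supply and a single mode, its value at $\omega=0$ agrees with the threshold in Eq.~(59) of Ref.~\cite{Kitahata}.

For the even part, we use
\begin{align}
\int_0^{2\pi}h'X^2d\theta&=-\pi nRq\,x_n(x_{2n}-x_n),\\
\int_0^{2\pi}h'Y^2d\theta&=-\pi nRq\,y_n(y_n+y_{2n}).
\end{align}
The third-order term of Eq.~\eqref{exact} with $\hat u=u_R$ gives
\begin{align}
K=&-\frac{\pi n}{2}R^4s_R^2\big[s_R\mu_R'\,x_n(x_{2n}-x_n) \nonumber\\
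&+(s_R\mu_R'+2\mu_Rs_R')\,y_n(y_n+y_{2n})\big]+K_b, \label{Kgen}
\end{align}
where
\begin{align}
qK_b=\frac{\mu_R}{8}\int_{\Omega_0}s''(u_0)(v_+-v_-)^2\partial_\theta(v_++v_-)\,dA. \label{Kb}
\end{align}
At $\omega=0$, both $y_m$ and $K_b$ vanish, and Eq.~\eqref{K0} follows.
In the saturating model, $K_b=0$ and $s\mu'=-\mu s'=\Gamma\beta/s$, and Eq.~\eqref{Ksat} follows.
Equation~\eqref{gsat} is the jump condition for Eq.~\eqref{phi} at $r=R$.

We need three properties of $g_m$.
First, $\phi_m>0$ for $r>0$ at $\omega=0$ by the maximum principle.
Therefore,
\begin{align}
g_m(0)-g_l(0)=\frac{l^2-m^2}{R}\int_0^\infty\frac{\phi_m\phi_l}{r}\,dr>0 \label{mono}
\end{align}
for $l>m\ge1$.

Second, $H_m\ge1$ is self-adjoint in $L^2(r\,dr)$, and evaluation at $r=R$ is bounded on its form domain.
By the spectral theorem, $g_m=\int d\nu_m(\xi)/(\xi-im\omega)$, where $\nu_m$ is a nonzero positive measure on $[1,\infty)$ with $\int d\nu_m/\xi<\infty$.
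Thus,
\begin{align}
\frac{y_m}{\omega}=m\int\frac{d\nu_m(\xi)}{\xi^2+m^2\omega^2}. \label{spec}
\end{align}

Third, $|\phi_m|^2$ is subharmonic for $r\ne R$, so that $|\phi_m|\le|g_m|$.
Without the term $\chi_0s'(u_0)$ in $H_m$, the response would be $g_m^0=R\,\mathcal I_m(k_oR)\mathcal K_m(k_oR)$, which behaves as $1/(2k_o)$ for $\omega\to\infty$.
The omitted term is bounded and has a compact support, and the resolvent identity gives $|g_m-g_m^0|\le C|g_m||g_m^0|$.
Hence,
\begin{align}
g_m=\frac{1+i}{\sqrt{8m\omega}}[1+o(1)],\qquad K_b=O(\omega^{-3/2}) \label{asym}
\end{align}
as $\omega\to+\infty$.

\section{Necessity of the conditions\label{C}}

A deformed disk with a ring can be made simply connected by adding thin bridges and cutting thin slits.
For $n=3$ or $6$, this can be done while keeping the threefold symmetry.
Since $N$ is continuous in $\chi$, an identity for the torque that holds for all shapes also holds for the regions in Appendix~\ref{B}.

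The value $u_R$ is continuous in $(R,R_1,R_2)$, and it tends to zero as $R_2\to0$.
For fixed $R$, it tends to $u_*$ as $R_1\to R$ and $R_2\to\infty$.
Indeed, any limit of $u_0$ is a bounded solution of $(1-\nabla^2)u=s(u)$, which equals $u_*$ by Eq.~\eqref{max}.
Thus $u_R$ takes every value in $(0,u_*)$.

Suppose that $N(0)=0$ for all shapes.
Equation~\eqref{Kgen} gives $\mu_R'x_n(x_{2n}-x_n)=0$ at $\omega=0$.
By Eq.~\eqref{mono}, $x_m$ is strictly increasing in $m$, so that $x_n(x_{2n}-x_n)\neq0$ for $n=3$ or $n=6$.
Hence $\mu'=0$ on $(0,u_*)$, which completes the proof of (I).

Suppose next that $N_e=0$ for all shapes and all $\omega$.
Then $\mu'=0$ as above, and $K=0$.
Equations~\eqref{Kgen} and \eqref{asym} give
\begin{align}
0=\lim_{\omega\to\infty}\omega K=-\frac{\pi}{8}\left(1+\frac{1}{\sqrt2}\right)R^4s_R^2\mu_Rs_R'.
\end{align}
Hence $s$ is constant, and so is $\gamma'=-\mu s$.
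This completes the proof of (II).

For (III), we use the disk without a ring.
Its $u_R$ is positive and tends to zero as $R\to0$, and thus covers an interval.
An analytic nonconstant $\mu$ has $\mu_R'\neq0$ for some $R$.
By Eqs.~\eqref{K0} and \eqref{mono}, $N(0)$ is then a nonzero analytic function on the connected set of parameters $(R,a_3,a_6,p)$.
Its zero set has measure zero.
In the saturating model, $\mu'_R>0$ for every $R$, and the argument applies with $R$ fixed.

\section{Stationary states and their stability\label{D}}

Equations~\eqref{eqN} and \eqref{unif} give $|N|\le C\epsilon^2$ for all $\omega$.
We can therefore choose $\omega_{\max}$, independent of $\epsilon$, such that $N/\omega<c_0\epsilon^2$ for $|\omega|\ge\omega_{\max}$.
It suffices to consider $|\omega|\le\omega_{\max}$.

We set $A(\omega)=-M'(\omega)/\omega$.
By Eqs.~\eqref{No} and \eqref{spec}, $M/\epsilon^2$ and $A/\epsilon^2$ lie between positive constants, and $A'=O(\epsilon^2)$.
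In particular, $\eta_c=M(0)$ and $\alpha=A(0)/2$ are positive.
Writing $N_e=q\tilde K$, we have
\begin{align}
Q\equiv\omega^2\frac{d}{d\omega}\frac{N}{\omega}=-\omega^3A-q(\tilde K-\omega\tilde K').
\end{align}
Any zero of $Q$ satisfies $|\omega|^3\le C|q|/\epsilon^2\le C\epsilon$.
On a fixed small neighborhood of the origin, $\tilde K-\omega\tilde K'$ is close to $K(0)\ne0$.
There, $Q=0$ is equivalent to
\begin{align}
\omega=-\left[q(\tilde K-\omega\tilde K')/A\right]^{1/3}.
\end{align}
The right-hand side and its derivative are $O(\epsilon^{1/3})$.
Thus $Q$ has exactly one zero $\omega_f$, which is simple, and $\omega_f^3=-[1+o(1)]N(0)/(2\alpha)$.
Substitution into $\eta_f=M(\omega_f)+N_e(\omega_f)/\omega_f$ gives Eq.~\eqref{cusp}.

By reflection, we may assume $N(0)>0$.
Then $Q<0$ for $\omega>\omega_f$ and $Q>0$ for $\omega<\omega_f$.
The function $N/\omega$ increases to $\eta_f$ on $[-\omega_{\max},\omega_f]$, decreases to $-\infty$ on $[\omega_f,0)$, and decreases from $+\infty$ on $(0,\omega_{\max}]$.
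This gives the number of stationary states.

For the stability, we add a perturbation $(v,\varpi)e^{\lambda t}$ to $(u,\omega)$.
It satisfies
\begin{align}
(\lambda+\mathcal L)v=\varpi\,\partial_\theta u,\qquad (I\lambda+\eta_r)\varpi=\ell[v],
\end{align}
where $\mathcal L=L_\omega-\chi s'(u)$ and $\ell[v]=-\oint\gamma'(u)v\,r\,dr$.
For $\operatorname{Re}\lambda\ge-1/2$, Eq.~\eqref{energy} shows that $(\lambda+\mathcal L)^{-1}$ maps $L^2$ to $H^1$ with norm at most two.
The spectrum in this half-plane thus consists of the zeros of
\begin{align}
I\lambda+\eta_r-Z(\lambda),\qquad Z=\ell[(\lambda+\mathcal L)^{-1}\partial_\theta u]. \label{char}
\end{align}
We have $|\ell[v]|\le C\epsilon\|v\|_{H^1}$.
We also have $\|\partial_\theta u\|_{L^2}=O(\epsilon)$, from the $H^1$ estimate in Appendix~\ref{B} near the rotor and from Eq.~\eqref{unif} and local elliptic estimates away from it.
Hence $|Z'|\le C\epsilon^2<I$ for small $\epsilon$.

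The function in Eq.~\eqref{char} is then injective on the half-plane.
It has at most one zero, which must be real by complex conjugation.
On the real axis, it increases to $+\infty$.
Since $\mathcal L\,\partial_\omega u=\partial_\theta u$, its value at $\lambda=0$ is $\eta_r-N'(\omega)=-Q/\omega$.
A stationary state is therefore stable for $Q/\omega<0$ and unstable for $Q/\omega>0$.
The latter holds exactly for $\omega_f<\omega<0$.

For Eq.~\eqref{diff}, we write the two balances as
\begin{align}
M(|\omega_\pm|)\pm N_e(|\omega_\pm|)/|\omega_\pm|=M(\omega_0).
\end{align}
They give $|\omega_\pm|=\omega_0+O(\epsilon)$.
Subtracting them and applying the mean value theorem, we obtain Eq.~\eqref{diff}.
This step does not require $\mu'_R\ne0$.

Finally, we examine the bracket in Eq.~\eqref{Ksat}.
It is positive at $\omega=0$ by Eq.~\eqref{mono}.
It is also positive for large $\omega$, because Eq.~\eqref{asym} makes its first term positive and of order $\omega^{-1/2}$, whereas its second term is $O(\omega^{-1})$.
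For $R\to\infty$ at fixed $\omega$, Eq.~\eqref{gsat} gives $g_m\to G(m\omega)$, where
\begin{align}
G(t)=\left(\sqrt{1+\beta-it}+\sqrt{1-it}\right)^{-1}.
\end{align}
Here, $G'(0)=iG_1$ with $G_1=1/[2k(k+1)]$.
The limits of $x_m$ and $y_m$ are thus $O(\omega^2)$ and $mG_1\omega+O(\omega^3)$, and the limit of the bracket is $-27G_1^2\omega^2+O(\omega^4)$.
At a suitable fixed $\omega>0$, the bracket is therefore negative for all large $R$.
This proves the two sign changes.

\section{Boundary layer of a large rotor\label{E}}

The profile across a straight edge is $U=u_\infty e^{-d}$ for $d>0$.
For $d<0$, it is the decreasing solution of $U'^2/2=\int_U^{u_*}[s(u)-u]\,du$.
Continuity of $U'$ determines $u_\infty\in(0,u_*)$ uniquely through $\int_{u_\infty}^{u_*}s\,du=u_*^2/2$.

Let $\mathcal H=-\partial_d^2+1-\chi s'(U)$, where $\chi$ indicates $d<0$.
Let $U_1$ be the exponentially decaying solution of $\mathcal HU_1=U'$.
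Differentiating the equation for $U$ gives $\mathcal HU'=-s(u_\infty)\delta(d)$.
The symmetry of $\mathcal H$ then gives $U_1(0)=-c$.

In a tubular neighborhood of $\partial\Omega$ with a width proportional to $R$, we take $U(d)+\kappa U_1(d)$ as an approximate solution.
We join it smoothly to $u_*$ inside and to $0$ outside, with exponentially small errors.
The normal part of the Laplacian is $\partial_d^2+\kappa(1+\kappa d)^{-1}\partial_d$.
Here $\kappa=O(R^{-1})$, and each tangential derivative gives another factor $R^{-1}$.
The terms of orders $1$ and $\kappa$ cancel by the equations for $U$ and $U_1$, so that the residual is uniformly $O(R^{-2})$.
By Eq.~\eqref{max}, the error is also $O(R^{-2})$.
On the periphery, we thus have
\begin{align}
u=u_\infty-c\kappa+O(R^{-2}).
\end{align}
Equation~\eqref{exact} with $\omega=0$ and $\hat u=u_\infty$ reads $N(0)=-\oint\Phi(u)\,r\,dr$.
Using Eq.~\eqref{Phi} and $\oint r|dr|=O(R^2)$, we obtain Eq.~\eqref{Nlarge}.

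In the saturating model, $U=u_*-(u_*-u_\infty)e^{kd}$ for $d<0$.
This gives $u_\infty=ku_*/(k+1)$, $s(u_\infty)=ku_*$, and $c=u_*/[2(k+1)]$, and Eq.~\eqref{Nlargesat} follows.

\section{Curvature integral for the propeller\label{F}}

We set $R=1$ and $\tan\psi=f'/f$.
Then $\kappa=(1-\psi')\cos\psi/f$.
After dropping a total derivative, we have
\begin{align}
J=\frac12\int_0^{2\pi}(1+\psi'^2)\sin2\psi\,d\theta.
\end{align}
This is analytic and periodic in $p$, and it suffices to show that it is not identically zero.

With $z=e^{3i\theta}$ and $\zeta=e^{-2\pi ip}$, the shape is
\begin{align}
f=1+\frac{a_3}{2}\left(z+\frac1z\right)+\frac{a_6}{2}\left(\zeta z^2+\frac{1}{\zeta z^2}\right).
\end{align}
Let $\mathcal D=z\,d/dz$, $F_\pm=f\mp3\mathcal Df$, and $E=F_+/F_-$.
On $|z|=|\zeta|=1$, we have $F_\pm=f\pm if'$ and $E=e^{2i\psi}$.
Therefore,
\begin{align}
J&=\frac{\pi}{2i}\sum_{|z|<1}\operatorname{Res}\Lambda,\\
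\Lambda&=\left(E-\frac1E\right)\left[1+\frac94\left(\frac{\mathcal DE}{E}\right)^2\right]\frac{dz}{z}.
\end{align}
At $z=0$, $E=-7/5$ and the residue is $-24/35$.
The other poles in the finite plane are among the roots of the quartic polynomials $z^2F_\pm$.
Since $\operatorname{Re}F_\pm=f>0$ on the unit circle, each polynomial has exactly two roots inside it.

We now regard $\zeta$ as a complex variable and let $\zeta\to\infty$.
Each polynomial has three roots of order $\zeta^{-1/3}$, where the powers $z^{-1}$ and $z^2$ dominate $f$.
It has one root of order $\zeta^{-1}$, where $z^{-2}$ and $z^{-1}$ dominate.
After rescaling $z$, $f$ tends to a multiple of a sum of two monomials $z^j$ and $z^l$.
In this limit, $E$ is a nonconstant M\"obius function of $z^{l-j}$, so that the eight roots are simple and distinct.
The residues converge to those of the limiting form, by uniform convergence on small circles around the rescaled roots.

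For two monomials, $t=\mathcal Df/f$ satisfies $\mathcal Dt=-(t-j)(t-l)$.
Since $E=(1-3t)/(1+3t)$, we obtain $\mathcal DE=P(E)$, where
\begin{align}
P(E)=\frac16\prod_{m=j,l}\left[(1+3m)E-(1-3m)\right].
\end{align}
Using $E$ as the local coordinate, we have
\begin{align}
\Lambda=\left(E-\frac1E\right)\left(\frac1P+\frac{9P}{4E^2}\right)dE,
\end{align}
and thus
\begin{align}
\operatorname*{Res}_{E=0}\Lambda&=-\frac{6}{(1-3j)(1-3l)}-\frac94(j+l),\\
\operatorname*{Res}_{E=\infty}\Lambda&=-\frac{6}{(1+3j)(1+3l)}+\frac94(j+l).
\end{align}
The limiting residues are independent of $a_3$ and $a_6$:
\begin{align*}
\begin{array}{c|c|c|c}
(j,l)&\text{number of roots}&F_+=0&F_-=0\\ \hline
(-1,2)&3&-39/20&75/28\\
(-2,-1)&1&183/28&-147/20
\end{array}
\end{align*}

Suppose that $J=0$ for all $p$.
The eight roots are distinct for large $|\zeta|$, and hence for all but finitely many $\zeta$.
We continue the sum of the five residues analytically from a nonexceptional point of $|\zeta|=1$ to infinity, avoiding the exceptional values and $\zeta=0$.
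The sum remains zero.
It still runs over $z=0$, two distinct roots of $F_+$, and two distinct roots of $F_-$.
Each pair contains at most one root from the second row of the table.
The four possible limits of the sum are therefore $\pm27/35$ and $\pm324/35$, none of which is zero.
This contradiction shows that $J$ has only finitely many zeros in $0\le p<1$.

\begin{thebibliography}{99}

\bibitem{Bechinger} C.~Bechinger, R.~Di~Leonardo, H.~L\"owen, C.~Reichhardt, G.~Volpe, and G.~Volpe, Rev. Mod. Phys. \textbf{88}, 045006 (2016).

\bibitem{Strogatz} S.~H.~Strogatz, \emph{Nonlinear Dynamics and Chaos} (Addison-Wesley, Reading, 1994).

\bibitem{Nakata} S.~Nakata \emph{et al.}, Langmuir \textbf{13}, 4454 (1997).

\bibitem{Nagayama} M.~Nagayama, S.~Nakata, Y.~Doi, and Y.~Hayashima, Physica D \textbf{194}, 151 (2004).

\bibitem{Iida} K.~Iida, H.~Kitahata, and M.~Nagayama, Physica D \textbf{272}, 39 (2014).

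\bibitem{Koyano2017} Y.~Koyano \emph{et al.}, Phys. Rev. E \textbf{96}, 012609 (2017); arXiv:1704.00491.

\bibitem{Kitahata} H.~Kitahata and Y.~Koyano, J. Phys. Soc. Jpn. \textbf{89}, 094001 (2020); arXiv:2001.08019.

\bibitem{KK} Y.~Koyano and H.~Kitahata, Imperfect bifurcation in the rotation of a propeller-shaped camphor rotor, Phys. Rev. E \textbf{103}, 012202 (2021); arXiv:2010.01303.

\bibitem{Source2025} Modeling the time evolution of a camphor rotor perturbed by a stationary camphor source, arXiv:2505.06236.

\bibitem{Weady} S.~Weady, A boundary integral formulation for microscale Marangoni surfing, arXiv:2611.24766.

\bibitem{Shklyaev} S.~Shklyaev, J.~F.~Brady, and U.~M.~C\'ordova-Figueroa, J. Fluid Mech. \textbf{748}, 488 (2014).

\bibitem{Michelin} S.~Michelin and E.~Lauga, Eur. Phys. J. E \textbf{38}, 7 (2015); arXiv:1501.03954.

\bibitem{Yan} W.~Yan and J.~F.~Brady, Soft Matter \textbf{14}, 279 (2018); arXiv:1711.01450.

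\bibitem{Brenner} H.~Brenner, J. Math. Phys. Sci. \textbf{1}, 173 (1967).

\bibitem{Masoud} H.~Masoud and H.~A.~Stone, J. Fluid Mech. \textbf{879}, P1 (2019).

\end{thebibliography}

\end{document}
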